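\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Hidden subset models as exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 62R01; Secondary 13P25, 14N07}
\keywords{Binary cumulants, hidden subset model, Segre variety,
tangential variety, hyperdeterminant}

\begin{abstract}
Sturmfels and Zwiernik showed that the higher cumulants of a hidden subset model are monomial multiples of the cumulants of its hidden distribution. We prove their theorem, for all complex parameters, by writing the model as a sum of exponentials and taking out a common factor. Neither homogenized generating functions nor conditional cumulants are needed. The same viewpoint gives the toric parametrization of the tangential variety of the Segre variety, and the multigrading of the hyperdeterminant in cumulants.
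\end{abstract}

\maketitle

\section{Introduction}

Cumulants go back to Thiele's work in the late nineteenth century \cite{Hald}, and statisticians value them for their good behavior under independence and affine maps \cite{McCullagh}. Sturmfels and Zwiernik \cite{SZ} turned them into coordinates for varieties of $2{\times}\cdots{\times}2$-tensors. These coordinates and their relatives have since been applied to hidden Markov models \cite{Critch,Zwiernik}, to secant and tangential varieties \cite{KMZ,MM,MOZ}, and to Cremona linearization \cite{CCMRZ}. The main result of \cite{SZ}, Theorem~5.1 there, parametrizes the \emph{hidden subset models} in cumulants. This note gives a simpler proof of it.

We begin with the definitions. Let $[n]=\{1,\ldots,n\}$, and let $\one_I\in\{0,1\}^n$ be the indicator vector of $I\subseteq[n]$. For vectors $u,v$ of length $n$ we write
$$
u\cdot v=\sum_{i=1}^n u_iv_i,\qquad
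uv=(u_1v_1,\ldots,u_nv_n),\qquad
u^I=\prod_{i\in I}u_i .
$$
A \emph{distribution} is a table $P=[p_I]_{I\subseteq[n]}$ of complex numbers with sum $1$. Its probability and moment generating functions are the square-free polynomials
$$
P(x)=\sum_{I\subseteq[n]}p_I\,x^I
\qquad\text{and}\qquad
M(x)=P(1+x_1,\ldots,1+x_n)=\sum_{I\subseteq[n]}\mu_I\,x^I .
$$

We regard $M(x)$ as an element of the ring
$$
R=\CC[x_1,\ldots,x_n]/\langle x_1^2,\ldots,x_n^2\rangle .
$$
The ideal $\mm=\langle x_1,\ldots,x_n\rangle$ of $R$ is nilpotent. Hence the series $\exp$ and $\log$ terminate, and they are mutually inverse isomorphisms between the groups $(\mm,+)$ and $(1+\mm,\times)$. Since $\mu_\emptyset=1$, we can define the \emph{cumulants} $k_I$ by
$$
K(x)=\log M(x)=\sum_{I\neq\emptyset}k_I\,x^I .
$$
For example, $k_1=\mu_1$ and $k_{12}=\mu_{12}-\mu_1\mu_2$. The cumulants identify the affine space of distributions with $\CC^{2^n-1}$. Those with $|I|\geq2$ are the \emph{higher} cumulants.

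As $x_i^2=0$, we have $1+c_ix_i=e^{c_ix_i}$ in $R$, and therefore
\begin{equation}\label{eq:exp}
\prod_{i=1}^n(1+c_ix_i)\;=\;e^{c\cdot x}\qquad\text{for all }c\in\CC^n .
\end{equation}
In particular, the moment generating function has its classical form
\begin{equation}\label{eq:mgf}
M(x)\;=\;\sum_{I\subseteq[n]}p_I\,e^{\one_I\cdot x}.
\end{equation}

Identity \eqref{eq:exp} is well known. It describes the action of the unipotent group in the proof of \cite[Corollary~3.2]{SZ}, and Manivel and Micha{\l}ek \cite{MM} use exponentials of commuting nilpotent operators to parametrize other homogeneous varieties. Our simplification is to apply \eqref{eq:exp} to each component of a mixture, before adding the components up.

Section~\ref{sec:hidden} contains the proof of the main theorem and compares it with the earlier proofs. The other two sections treat further results of \cite{SZ} in the same way: Section~\ref{sec:tan} is about the tangential and secant varieties, and Section~\ref{sec:det} is about hyperdeterminants.

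\section{Hidden subset models}\label{sec:hidden}

The \emph{complete hidden subset model} describes a random subset seen through noise. A hidden set $J\subseteq[n]$ is drawn from a distribution $T=[t_J]$. The elements $i\in[n]$ then enter the observed set independently, with probability $a_i^{(1)}$ if $i\in J$ and with probability $a_i^{(0)}$ otherwise. Put
$$
a=a^{(0)}\qquad\text{and}\qquad b=a^{(1)}-a^{(0)} .
$$
Given $J$, the vector of these probabilities is $c_J=a+b\one_J$. So the observed distribution is defined by $P(x)=\sum_J t_J\prod_i(1-c_{J,i}+c_{J,i}x_i)$ or, equivalently, by
\begin{equation}\label{eq:model}
M(x)\;=\;\sum_{J\subseteq[n]}t_J\prod_{i=1}^n(1+c_{J,i}\,x_i).
\end{equation}
We allow all complex parameters with $\sum_J t_J=1$. A general hidden subset model arises when some of the $t_J$ are set to zero. A superscript $(t)$ marks the generating functions and cumulants of $T$.

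\begin{thm}[{\cite[Theorem 5.1]{SZ}}]\label{thm:main}
The cumulants of the complete hidden subset model are
$$
k_i=a_i^{(0)}+b_i\,k_i^{(t)}\quad\text{for }i\in[n],
\qquad\quad
k_I=k_I^{(t)}\prod_{i\in I}b_i\quad\text{for }|I|\geq2 .
$$
\end{thm}

\begin{proof}
Apply \eqref{eq:exp} to each term of \eqref{eq:model}, and then use \eqref{eq:mgf} for $T$:
$$
M(x)\;=\;\sum_J t_J\,e^{(a+b\one_J)\cdot x}
\;=\;e^{a\cdot x}\sum_J t_J\,e^{\one_J\cdot(bx)}
\;=\;e^{a\cdot x}\,M^{(t)}(bx).
$$
The substitution $x\mapsto bx$ is an endomorphism of the algebra $R$, so it commutes with $\log$. Hence $K(x)=a\cdot x+K^{(t)}(bx)$. Now compare coefficients.
\end{proof}

We know of two earlier proofs. The one in \cite{SZ} introduces a homogeneous probability generating function of $T$ in $2n$ variables, and recognizes $M(x)$ as one of its values. It changes variables to obtain a homogeneous moment generating function, expands this in the moments of $T$, substitutes back, and finally reduces modulo the squares $x_i^2$. The outcome is the factorization of $M(x)$ above, which is thus due to Sturmfels and Zwiernik. In exponential form the factor $e^{a\cdot x}$ is present in every summand from the start. Both auxiliary generating functions, and all the passages between them, can therefore be dropped.

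The second proof goes through Brillinger's formula \cite{Brillinger}, which writes a cumulant as a sum, over set partitions, of cumulants of conditional cumulants. One shows that conditional independence removes all terms but one, and evaluates that term by translation invariance and homogeneity. This route is sketched in a commented-out remark in the arXiv source of \cite{SZ}, and Zwiernik \cite[\S\S5--6]{Zwiernik} develops it for the wider class of $L$-cumulants. It rests on four prior facts about cumulants. The proof above assumes none of them, and it involves no set partitions.

\begin{rem}
Let $X$ and $Y$ be the indicator vectors of the observed and the hidden set. The first equality in the proof says that $X$ has the same square-free moments as its conditional mean $a+bY$. The relations $x_i^2=0$ are essential here. For instance, if $b_1=0$ then $a_1+b_1Y_1$ is constant, while $X_1$ has variance $a_1(1-a_1)$.
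\end{rem}

\begin{exmp}
Suppose that each hidden bit is flipped with probability $\varepsilon$. Then $a_i=\varepsilon$ and $b_i=1-2\varepsilon$, so $k_I=(1-2\varepsilon)^{|I|}\,k_I^{(t)}$ for $|I|\geq2$.\qed
\end{exmp}

\section{Tangential and secant varieties}\label{sec:tan}

The Segre variety $S=(\PP^1)^n\subset\PP(R)$ consists of the nonzero products $\prod_i(u_i+v_ix_i)$. This description holds in both probabilities and moments, since the shift $x_i\mapsto 1+x_i$ preserves it. The distributions form the affine chart $U=1+\mm$, and \eqref{eq:exp} says that
$$
S\cap U\;=\;\{\,e^{a\cdot x}\,:\,a\in\CC^n\}.
$$
The \emph{tangential variety} ${\rm Tan}(S)$ is the closure of the union of the lines tangent to $S$. Its cumulant parametrization is derived in \cite[Example~5.2]{SZ} from Theorem~\ref{thm:main} and the partition formula for cumulants. We obtain it by differentiating the exponential. To read off coefficients we use the multinomial theorem, which in $R$ takes the form
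\begin{equation}\label{eq:power}
(s\cdot x)^m\;=\;m!\sum_{|I|=m}s^I x^I .
\end{equation}

\begin{thm}[{\cite[Theorem 4.1]{SZ}}]\label{thm:tan}
In cumulant coordinates, ${\rm Tan}(S)\cap U=\CC^n\times Z$, where $\CC^n$ has coordinates $k_1,\ldots,k_n$ and $Z$ is the closure of the set parametrized by
\begin{equation}\label{eq:toric}
k_I\;=\;(-1)^{|I|-1}(|I|-1)!\;s^I\qquad\text{for }|I|\geq2,\ s\in\CC^n .
\end{equation}
Thus $Z$ is isomorphic to the affine toric variety parametrized by the square-free monomials of degree at least two. For $n\geq3$ it has dimension $n$.
\end{thm}

\begin{proof}
The derivative of $a\mapsto e^{a\cdot x}$ in the direction $s$ is $(s\cdot x)\,e^{a\cdot x}$. So the affine tangent space to $S\cap U$ at $e^{a\cdot x}$ consists of the points
$$
M(x)\;=\;e^{a\cdot x}(1+s\cdot x),\qquad s\in\CC^n .
$$
As $(a,s)$ varies these points are dense in ${\rm Tan}(S)$, because the pairs $(a,s)$ form a dense open subset of the bundle of projective tangent spaces of $S$. Their logarithms are
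$$
K(x)\;=\;a\cdot x+\sum_{m=1}^n\frac{(-1)^{m-1}}{m}\,(s\cdot x)^m .
$$
By \eqref{eq:power}, the higher cumulants are given by \eqref{eq:toric}, and $k_i=a_i+s_i$ is arbitrary for each fixed $s$. This proves the product decomposition. Rescaling the coordinates removes the constants in \eqref{eq:toric}. If $n\geq3$ then $s_i=s^{\{i,j,l\}}/s^{\{j,l\}}$ for distinct $i,j,l$, so the parametrization is birational and $\dim Z=n$.
\end{proof}

For $n=2$ the variety $Z$ is the line with coordinate $k_{12}$. Extensions of Theorem~\ref{thm:tan} to larger families of varieties are in \cite{MOZ} and \cite[Theorem~2.9]{KMZ}.

\begin{exmp}
The secant variety of $S$ is the closure of the hidden subset model with $t_\emptyset=1-t$, $t_{[n]}=t$ and all other $t_J=0$. By \eqref{eq:mgf} we have $M^{(t)}(x)=1-t+t\,e^{x_1+\cdots+x_n}$. The cumulants $\kappa_m(t)$ of a Bernoulli variable are defined by the formal series
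$$
\log(1-t+te^z)\;=\;\sum_{m\geq1}\kappa_m(t)\,\frac{z^m}{m!}.
$$
Substituting $z=x_1+\cdots+x_n$ and using \eqref{eq:power} gives $k_I^{(t)}=\kappa_{|I|}(t)$. Theorem~\ref{thm:main} now yields $k_I=\kappa_{|I|}(t)\,b^I$ for $|I|\geq2$, as in \cite[Example~5.3]{SZ}.\qed
\end{exmp}

\section{Invariants and hyperdeterminants}\label{sec:det}

For fixed $a$ and $b$, the map $T\mapsto P$ of Section~\ref{sec:hidden} is linear. It is the tensor product $g_1\otimes\cdots\otimes g_n$ of the matrices
$$
g_i\;=\;\begin{bmatrix}1-a_i^{(0)}&1-a_i^{(1)}\\[2pt] a_i^{(0)}&a_i^{(1)}\end{bmatrix},
\qquad\text{with}\quad \det g_i=b_i .
$$
Theorem~\ref{thm:main} therefore constrains the cumulant expansion of every tensor invariant.

\begin{cor}[{cf.\ \cite[Theorem 2.1 and Corollary 3.2]{SZ}}]\label{cor:inv}
Let $F\neq0$ be an $SL(2)^n$-invariant homogeneous polynomial of degree $d$ in the $p_I$. On distributions, $F$ is a polynomial in the higher cumulants alone. That polynomial is homogeneous of degree $(d/2,\ldots,d/2)$ in the grading $\deg k_I=\one_I$.
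\end{cor}

\begin{proof}
Invariance under $-{\rm Id}$ in one factor shows that $d$ is even. Suppose that all $b_i\neq0$. Then $g_i/\sqrt{b_i}\in SL(2)$, so $F(P)=(b_1\cdots b_n)^{d/2}F(T)$. Let $f(k_i;k_I)$ be the expansion of $F$ in the first-order and the higher cumulants. Since the cumulants of $T$ are arbitrary, Theorem~\ref{thm:main} gives the identity
$$
f(a_i+b_ik_i\,;\,b^Ik_I)\;=\;(b_1\cdots b_n)^{d/2}\,f(k_i\,;\,k_I).
$$
Setting $b_i=1$ and $a_i=-k_i$ shows that $f$ does not involve $k_1,\ldots,k_n$. The identity then states the asserted homogeneity.
\end{proof}

\begin{exmp}
For $n\geq2$, the $2{\times}\cdots{\times}2$-hyperdeterminant is a nonzero homogeneous $SL(2)^n$-invariant polynomial \cite[\S14.1]{GKZ}. Let $C_n$ be its degree. By Corollary~\ref{cor:inv}, it is a polynomial in the $2^n-n-1$ higher cumulants, of multidegree $\frac12(C_n,\ldots,C_n)$. This is the part of \cite[Theorem~2.1]{SZ} that concerns general $n$. That theorem also records a computer expansion for $n=4$, with $13{,}819$ terms of total degrees from $15$ to $24$. We do not reprove that computation, which plays no role in Theorem~\ref{thm:main}.\qed
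\end{exmp}

\end{document}
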